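# Fluctuations and Infinite Geodesics in Euclidean First-Passage Percolation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Euclidean first-passage percolation (FPP), a step between two particles of a Poisson process on $\mathbb R^d$ costs the $\alpha$th power of its length. For all $d\ge2$ and $1<\alpha<\infty$, Howard and Newman proved the exponent bounds $\chi\le1/2$ and $\xi\le3/4$ with stretched exponential tails. They deduced that, almost surely, all semi-infinite geodesics are directed and all directions occur. We give a short proof of these results, with tail exponents at least as good and on a wider range. It uses no truncation, percolation estimates, lattice animals or martingales. The only results quoted are the Mecke formula and the covariance identity for Poisson processes.

## 0. Introduction

First-passage percolation, which goes back to Hammersley and Welsh [HW], is the study of shortest paths in a random medium. On the lattice, many statements about long geodesics depend on curvature assumptions for the limit shape (see [New, NP]). Howard and Newman [HN1] avoided these assumptions by working on a homogeneous Poisson process, where symmetry forces the shape to be a ball. In their model a sequence $\gamma=(x_0,\dots,x_n)$ has cost

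$$T(\gamma)=\sum_{j=1}^n|x_j-x_{j-1}|^\alpha,\qquad 1<\alpha<\infty. \tag{0.1}$$

In [HN2] they bounded the fluctuations of the minimal cost and of the minimizing paths, and used the bounds to describe the infinite geodesics.

The difficulty in this model is that steps may be arbitrarily long. To prove concentration one must control the sum of the $2\alpha$th powers of the step lengths, along a path that was chosen to minimize the sum of their $\alpha$th powers. In [HN2] this is done by truncating the cost and thinning the particles. That argument then calls on site and continuum percolation, a theorem on greedy lattice animals, and an extension of Kesten's martingale inequality [Ke2].

We replace all of this by two observations.

1. If the best path that ignores the particles in a ball still visits the ball, then the true best path visits it too. Hence being visited does not make a ball more likely to be empty. Since a long step needs an empty ball, the expected number of steps longer than $t$ is at most $e^{-ct^d}$ times a constant multiple of the expected total number of steps.
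2. This first moment bound is enough. Hölder's inequality and the Poisson covariance identity turn it into an inequality that bounds each centered moment of the minimal cost by essentially its own square root.

Section 1 contains the definitions, an account of earlier work, and the theorem on infinite geodesics. Section 2 states two estimates for the metric and derives from them the results on geodesics. The two estimates are proved in Sections 3 and 4. Section 5 collects six lemmas, whose proofs use nothing from Sections 2–4 except definitions.

## 1. Geodesics

### 1.1 Euclidean FPP

Fix $d\ge2$ and $\alpha\in(1,\infty)$. Let $Q$ be a Poisson process of unit density on $\mathbb R^d$, and call its points *particles*. A *path* is a sequence of distinct points, and its *links* are the line segments joining consecutive points. We write $|L|$ for the length of a link $L$.

A finite path is *minimizing* if its interior points are particles and it has the least cost (0.1) among all such sequences with the same endpoints. (Repeated points never help, since loops can be erased.) A *geodesic* is a finite, semi-infinite or doubly infinite path of particles all of whose finite segments are minimizing. Almost surely any two particles are joined by a geodesic, by Lemma 5.3. We shall not need uniqueness.

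Let $q(x)$ be the particle nearest to $x\in\mathbb R^d$, with ties broken by a fixed measurable rule. Let $T(x,y)$ be the cost of a geodesic from $q(x)$ to $q(y)$. Then $T$ is a pseudometric on $\mathbb R^d$, and the law of $T(x,y)$ depends only on $|x-y|$. We put $T_\ell=T(0,\ell e_1)$, where $e_1=(1,0,\dots,0)$. A semi-infinite geodesic $(q_n)$ has *direction* $\hat x$ if $q_n/|q_n|\to\hat x$.

### 1.2 Previous Results

Set $\kappa_1=\min(1,d/\alpha)$ and $\kappa_2=1/(4\alpha+3)$. The basic estimate of [HN2], Theorem 2.1 there, is that $\operatorname{Var}T_\ell\le C_1\ell$ and

$$P\big[|T_\ell-ET_\ell|>\lambda\sqrt\ell\,\big]\le C_1\exp(-C_0\lambda^{\kappa_1})\qquad\text{for }0\le\lambda\le C_0\ell^{\kappa_2}. \tag{1.1}$$

We know of no other proof of (1.1) for this model, and later work builds on it or on its method.

- Damron and Wang [DW] take (1.1) as input and sharpen its consequences.
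- Bernstein, Damron and Greenwood [BDG] improve the variance bound to order $\ell/\log\ell$, using the truncations of [HN2] and further lattice animal estimates.
- Basu, Sidoravicius and Sly [BSS] have concentration on the scale $\sqrt\ell$ among their hypotheses.
- Armstrong and Bou-Rabee [AB] obtain such concentration in a few lines, and go far beyond it, for metrics given by a local density bounded away from $0$ and $\infty$. The cost (0.1) is not of that form.

Several ideas used below have precedents. The first observation of the Introduction is a continuum form of a lattice argument of Damron, Hanson, Janjigian, Lam and Shen [DHJLS, proof of Theorem 1.1]. Lemma 5.6 is a Poisson counterpart of moment inequalities in [BBLM]; see [APS, GST] for related Poisson inequalities. Its proof combines the covariance identity with the Mecke formula, as in [GL], and treats moments in the manner of [Ch]. Lemma 5.1 takes the place of the empty regions of [HN2] and of Howard's no-doubling-back result [Ho]. Lemma 5.3 is an analog of Kesten's lemma on cheap paths [Ke1, Proposition 5.8].

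The route from concentration to geodesics is the established one. It consists of a doubling argument for the mean [Al, HN2], which we run through a uniform estimate as in [DW], and Newman's summation of angles over scales [New, HN2]. We include all the proofs.

### 1.3 Results on Infinite Geodesics

The four parts of the next theorem are Theorems 1.8, 1.9 and 1.10 and the first assertion of Theorem 1.11 in [HN2].

**Theorem 1.1.** *Let $d\ge2$ and $1<\alpha<\infty$. With probability one, all of the following hold.*

*(a) Each semi-infinite geodesic has a direction.*

*(b) For each particle $q$ and each unit vector $\hat x$, some semi-infinite geodesic from $q$ has direction $\hat x$.*

*(c) For each particle $q$, the directions shared by two or more semi-infinite geodesics from $q$ are dense in $S^{d-1}$.*

*(d) The two halves of any doubly infinite geodesic have opposite directions.*

For $d=2$ and $\alpha\ge2$, [HN2] combines these facts with the planar results of [HN1] to study spanning trees and height functions. We do not revisit those applications.

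## 2. Fluctuation Results

From now on $C_0$ (small) and $C_1$ (large) are positive constants that depend only on $d$ and $\alpha$ and may change at each occurrence. We write $\|\cdot\|_p$ for the $L^p$ norm, $\mathcal B_\ell$ for the closed ball of radius $\ell$ about the origin, and

$$\beta=\frac{d+\alpha}{2d},\qquad \psi(\ell,p)=\sqrt\ell\,p^\beta+p^{2\beta}.$$

Note that $1/\beta\ge\kappa_1$, with equality only when $\alpha=d$.

### 2.1 Fluctuation of the Metric

**Theorem 2.1.** *We have $\operatorname{Var}T_\ell\le C_1\ell$ for all $\ell\ge0$, and*

$$\|T_\ell-ET_\ell\|_p\le C_1\psi(\ell,p)\qquad\text{for }\ell\ge1,\ p\ge2. \tag{2.1}$$

Moment bounds of this form give tail bounds. Suppose that $\|X\|_p\le K\psi(\ell,p)$ for all $p\ge p_0$, where $K\ge1$. Given $0\le\lambda\le\sqrt\ell$, take $p=(\lambda/2eK)^{1/\beta}$, so that $K\psi(\ell,p)\le\lambda\sqrt\ell/e$. Then

$$P\big[|X|\ge\lambda\sqrt\ell\,\big]\le e^{p_0-p}. \tag{2.2}$$

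This is Markov's inequality if $p\ge p_0$, and it is trivial otherwise. Thus (2.1) yields

$$P\big[|T_\ell-ET_\ell|\ge\lambda\sqrt\ell\,\big]\le C_1\exp(-C_0\lambda^{1/\beta})\qquad\text{for }0\le\lambda\le\sqrt\ell .$$

This contains (1.1), since there is nothing to prove when $\lambda\le1$.

The second estimate is uniform in the endpoints and also controls the holes in $Q$. Let

$$\theta=\min\Big(2^{-1/\alpha}-\tfrac12,\ \tfrac12\big(2^{1/\alpha}-1\big)\Big)\in\big(0,\tfrac12\big).$$

Let $\rho(x)$ be the supremum of those $r$ for which some open ball of radius $\theta r$, centered within distance $r$ of $x$, contains no particle. Put $\rho_\ell=\sup_{x\in\mathcal B_\ell}\rho(x)$. By the definition of $\rho$ and Lemma 5.1,

$$|x-q(x)|\le\rho(x),\qquad\text{and}\qquad |L|\le\rho(x)\ \text{ if $x$ lies on a link $L$ of a minimizing path.} \tag{2.3}$$

**Theorem 2.2.** *The limit $\mu=\lim_{\ell\to\infty}ET_\ell/\ell$ exists in $(0,\infty)$, and the random variable*

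$$H_\ell=\rho_\ell^{\,\alpha}+\sup_{x,y\in\mathcal B_\ell}\big|\,T(x,y)-\mu|x-y|\,\big|$$

*satisfies $\|H_\ell\|_p\le C_1\psi(\ell,p)$ for $\ell\ge1$ and $p\ge2+\log\ell$.*

By (2.2), for $\ell\ge1$,

$$P\big[H_\ell\ge\lambda\sqrt\ell\,\big]\le C_1\ell\exp(-C_0\lambda^{1/\beta})\qquad\text{for }0\le\lambda\le\sqrt\ell. \tag{2.4}$$

When $\lambda\ge\ell^\epsilon$, the factor $\ell$ can be absorbed into constants depending on $\epsilon$. This gives Theorem 2.2 of [HN2], the analog of (1.1) with $\mu\ell$ in place of $ET_\ell$.

Now take $\lambda$ to be a large multiple of $(\log\ell)^\beta$ and apply the Borel–Cantelli lemma along $\ell=2^k$. As $H_\ell$ increases with $\ell$, almost surely

$$H_\ell\le C_1\sqrt\ell\,(\log\ell)^\beta\qquad\text{for all large }\ell. \tag{2.5}$$

So for large $s$, the set $\{y:T(0,y)\le s\}$ lies between the balls about $0$ of radii $\big(s\pm C_1\sqrt s(\log s)^\beta\big)/\mu$. Since $\beta<2/\kappa_1$, this includes the refined shape theorem, Theorem 2.3 of [HN2].

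### 2.2 Fluctuations of Geodesics

A *track* is the polygonal curve that runs through the particles of a geodesic in order. If the geodesic begins at $q(x)$, we allow the track to begin with the segment from $x$ to $q(x)$, and similarly at the other end. Lemma 5.4, with $y'=y$, and the definition of $H_\ell$ give

$$|x-y|+|y-z|-|x-z|\le C_1H_\ell\quad\text{whenever $x,y,z\in\mathcal B_\ell$ occur in this order on a track.} \tag{2.6}$$

Both theorems of this subsection come from (2.6) and the elementary Lemma 5.5.

**Theorem 2.3.** *Let $\ell\ge1$ and $0<w\le\ell$. Consider the event that, for some $x,z\in\mathcal B_\ell$, a geodesic from $q(x)$ to $q(z)$ visits a particle at distance at least $w$ from the segment $\overline{xz}$. Its probability is at most*

$$C_1\ell\exp\big(-C_0(w/\ell^{3/4})^{2/\beta}\big).$$

*Proof.* On this event the track from $x$ to $z$ has a point $y$ at distance exactly $w$ from $\overline{xz}$. Then $y\in\mathcal B_{2\ell}$ and $|y-x|\le3\ell$. Lemma 5.5, with the origin moved to $x$, and (2.6) give $w^2\le C_1\ell H_{2\ell}$. Now apply (2.4). ∎

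Use this with $\ell+1$ in place of $\ell$ and $w=(\ell-1)^{3/4+\epsilon}$, where $0<\epsilon<1/4$ and $\ell\ge2$. The bound is then of the form $C_1\exp(-C_0\ell^{2\epsilon/\beta})$, with constants depending on $\epsilon$. This implies both assertions of Theorem 2.4 of [HN2], where the power of $\ell$ is $3\epsilon\kappa_1/4$.

The next theorem includes the straightness result of [HN2], Theorem 2.6 there. For a particle $q$ and a point $y\ne q$, write $u_q(y)=(y-q)/|y-q|$. Put $\delta(r)=r^{-1/4}(\log r)^{\beta/2}$.

**Theorem 2.4.** *Almost surely, each particle $q$ has a radius $r_0(q)<\infty$ with the following property. If a geodesic from $q$ visits $q'$ and then $q''$, and $r=|q'-q|\ge r_0(q)$, then*

$$|u_q(q')-u_q(q'')|\le C_1\delta(r). \tag{2.7}$$

*Proof.* Choose $r_0\ge|q|+2$ so that (2.5) holds for $\ell\ge r_0$. Suppose that $y$ precedes $z$ on a track from $q$, with $|y-q|=s\ge r_0$ and $0<|z-q|\le2s$. Then $q,y,z\in\mathcal B_{3s}$, so Lemma 5.5, (2.6) and (2.5) give

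$$|u_q(y)-u_q(z)|\le C_1\sqrt{H_{3s}/s}\le C_1\delta(s).$$

Set $y_0=q'$, and suppose $y_k$ has been chosen with $|y_k-q|=2^kr$. If the track between $y_k$ and $q''$ stays within distance $2^{k+1}r$ of $q$, set $y_{k+1}=q''$ and stop. Otherwise let $y_{k+1}$ be a point of that stretch at distance exactly $2^{k+1}r$ from $q$. The procedure stops because the stretch is bounded. The left side of (2.7) is therefore at most $C_1\sum_{k\ge0}\delta(2^kr)\le C_1\delta(r)$. ∎

### 2.3 Proof of Theorem 1.1

Work on the event where finite geodesics exist and where (2.5) and Theorem 2.4 hold. On it, $\rho$ is finite everywhere and $\rho_\ell=o(\ell)$. Fix a particle $q$. By (2.3), each particle belongs to only finitely many links of geodesics. So for each $k$ there are finitely many possibilities for the first $k$ steps of a geodesic from $q$.

(a) Let $(q_n)$ be a semi-infinite geodesic from $q$. Its points are distinct, so $|q_n|\to\infty$. By (2.7) the vectors $u_q(q_n)$ form a Cauchy sequence, and their limit $\hat x$ is also the limit of $q_n/|q_n|$. Letting $q''$ tend to infinity in (2.7), we also get

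$$|u_q(q_k)-\hat x|\le C_1\delta(|q_k-q|)\qquad\text{if }|q_k-q|\ge r_0(q). \tag{2.8}$$

(b) Choose geodesics from $q$ to $q(n\hat x)$ for $n=1,2,\dots$. Since $|q(n\hat x)-n\hat x|\le\rho_n=o(n)$, their endpoints tend to infinity and $u_q(q(n\hat x))\to\hat x$. A diagonal argument gives a semi-infinite geodesic $(q_k)$ each of whose initial segments is shared by infinitely many of these geodesics. Apply (2.7) with $q'=q_k$ and $q''=q(n\hat x)$, and let $n\to\infty$ along those indices. We obtain (2.8) for this $\hat x$, so $(q_k)$ has direction $\hat x$.

(c) The semi-infinite geodesics from $q$ form a closed subset $\mathcal G$ of a product of finite discrete sets. Hence $\mathcal G$ is compact and totally disconnected. The direction map $\Theta:\mathcal G\to S^{d-1}$ is continuous by (2.8) and onto by (b).

Suppose that each point of some closed spherical cap $\mathcal C$ of positive radius had only one preimage. Then $\Theta$ would restrict to a continuous bijection from the compact set $\Theta^{-1}(\mathcal C)$ onto $\mathcal C$, and so to a homeomorphism. This is impossible, because $\mathcal C$ is connected and has more than one point.

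(d) Take a doubly infinite geodesic through $q$, and let $\hat x$ and $\hat z$ be the directions of its halves. For large $\ell$, choose points $x_\ell$ and $z_\ell$ of norm $\ell$ on the two halves of its track. Each is within $\rho_\ell=o(\ell)$ of a particle of its half, so $x_\ell/\ell\to\hat x$ and $z_\ell/\ell\to\hat z$. Apply (2.6) to $x_\ell,q,z_\ell$, divide by $\ell$, and let $\ell\to\infty$. The result is $2-|\hat x-\hat z|\le0$, that is, $\hat z=-\hat x$. ∎

## 3. Proof of Theorem 2.1

There are four steps. The first two are routine and follow [HN2]. The last two carry out the two observations of the Introduction.

*Step 1. Short distances.* Let $\ell\le1$ and $R=|q(0)|$. If $T_\ell\ne0$, then $q(\ell e_1)$ is a second particle in the shell $R\le|z|\le R+2\ell$, and $T_\ell\le(2R+2)^\alpha$. Given $R$, such a particle exists with probability at most $C_1(1+R)^{d-1}\ell$. All moments of $R$ are finite, so $ET_\ell^2\le C_1\ell$. This proves the variance bound for $\ell\le1$. By the triangle inequality it also gives

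$$ET_\ell\le C_1(1+\ell)\qquad\text{for all }\ell\ge0. \tag{3.1}$$

It remains to prove (2.1), whose case $p=2$ is the variance bound for $\ell\ge1$. Fix $\ell\ge1$.

*Step 2. Pinning the endpoints.* Let $\gamma$ be a minimizing path from the point $0$ to the point $\ell e_1$. By Lemma 5.3 there is at least one such path and there are only finitely many. We take the first in a fixed ordering of all finite sequences (by number of points, then lexicographically). Let $T'$ be the cost of $\gamma$ and $N$ its number of links. Note that $T'\le\ell^\alpha$. Note also that deleting particles which $\gamma$ does not use leaves $\gamma$ unchanged.

Put $\bar\rho=\rho(0)+\rho(\ell e_1)$. Attaching $0$ and $\ell e_1$ to a geodesic from $q(0)$ to $q(\ell e_1)$ shows that $T'\le T_\ell+2\bar\rho^{\,\alpha}$. Conversely, move the endpoints of $\gamma$ to $q(0)$ and $q(\ell e_1)$. Only the end links change, and by (2.3) their new lengths are at most $2\bar\rho$. So $T_\ell\le T'+2(2\bar\rho)^\alpha$. By Lemma 5.2 and translation invariance,

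$$\|T_\ell-T'\|_p\le C_1p^{\alpha/d}\qquad\text{for }p\ge1. \tag{3.2}$$

Next apply Lemma 5.3 to $\gamma$ with its last link removed. This gives $N-1\le AT'+\log Z$. By Jensen's inequality, (3.1) and (3.2),

$$EN\le2+A\,ET'\qquad\text{and}\qquad ET'\le C_1\ell. \tag{3.3}$$

*Step 3. Long links are rare.* Let $N(t)$ be the number of links of $\gamma$ that are longer than $t>0$. We claim that

$$EN(t)\le C_1\ell\exp(-C_0t^d). \tag{3.4}$$

Let $S$ be the set of the $2N+1$ vertices and link midpoints of $\gamma$. Fix an open ball $B$ of volume $v$, and let $S_B$ be the corresponding set for the configuration $Q\setminus B$. If $S$ misses $B$, then $\gamma$ uses no particle of $B$, so $S_B=S$ misses $B$ as well. Also, $S_B$ is independent of $Q\cap B$, and $S_B=S$ when $Q\cap B=\emptyset$. Hence

$$P[\,Q\cap B=\emptyset,\ S\cap B\ne\emptyset\,]=e^{-v}P[\,S_B\cap B\ne\emptyset\,]\le e^{-v}P[\,S\cap B\ne\emptyset\,]. \tag{3.5}$$

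Take $B$ to have radius $\theta t/2$ and center $z$, and integrate (3.5) over $z\in\mathbb R^d$. The right side integrates to at most $e^{-v}v\,E[2N+1]$.

For the left side, suppose that $z$ is at distance less than $\theta t/2$ from the midpoint of a link longer than $t$. Then $B$ contains that midpoint and lies inside the core of the link, in the sense of Lemma 5.1. Cores are empty, so the event on the left occurs. Cores are also disjoint, so the set of such $z$ has volume $vN(t)$. Therefore

$$EN(t)\le e^{-v}E[2N+1],$$

and (3.4) follows from (3.3).

Write $W_s=\sum_L|L|^s$, the sum being over the links of $\gamma$. Integrating (3.4) against $st^{s-1}dt$, as in (5.1) below, gives

$$EW_s\le\ell\,(C_1s)^{s/d}\qquad\text{for }s\ge1. \tag{3.6}$$

*Step 4. The moments.* We may assume that $p\ge4$, since $L^p$ norms increase with $p$. Put $X=\|T'-ET'\|_p<\infty$. We apply Lemma 5.6 to $T'$, with $V$ and $M$ as defined there.

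Deleting a particle that is not on $\gamma$ does not change $T'$. Deleting the particle between consecutive links $L$ and $L'$ of $\gamma$ raises $T'$ by an amount between $0$ and $(|L|+|L'|)^\alpha$. Thus

$$V\le2\cdot4^\alpha\,W_{2\alpha}\qquad\text{and}\qquad M^p\le2^{\alpha p}\,W_{\alpha p}.$$

By (3.6), $EV<\infty$ and $\|M\|_p\le C_1\ell^{1/p}p^{\alpha/d}$.

Hölder's inequality with weights $|L|^\alpha$, whose sum is $T'$, gives $W_{2\alpha}^{\,p}\le(T')^{p-1}W_{\alpha(p+1)}$. Take square roots, and use the Cauchy–Schwarz inequality, (3.6) and $\|T'\|_{p-1}\le C_1\ell+X$. We find that

$$\|W_{2\alpha}\|_{p/2}\le\Big(E[(T')^{p-1}]\;EW_{\alpha(p+1)}\Big)^{1/p}\le C_1(\ell+X)\,p^{\alpha/d}.$$

Since $1+\alpha/d=2\beta$, Lemma 5.6 now reads

$$X\le C_1\ell^{1/p}p^{2\beta}+C_1p^\beta\sqrt{\ell+X}.$$

Solving this inequality for $X$ gives

$$X\le C_1\big(\ell^{1/p}p^{2\beta}+\sqrt\ell\,p^\beta\big).$$

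If $p\ge\log\ell$, then $\ell^{1/p}\le e$. If $4\le p<\log\ell$, then $\ell^{1/p}p^\beta\le\ell^{1/4}(\log\ell)^\beta\le C_1\sqrt\ell$. In both cases $X\le C_1\psi(\ell,p)$. Together with (3.2), this proves (2.1). ∎

## 4. Proof of Theorem 2.2

Write $a(\ell)=ET_\ell$. By the triangle inequality and (3.1), $a$ is subadditive and $|a(s)-a(t)|\le C_1(1+|s-t|)$. So $a(\ell)/\ell$ converges to $\mu=\inf_{\ell>0}a(\ell)/\ell<\infty$.

Each link of the path $\gamma$ of Section 3 satisfies $|L|\le1+|L|^\alpha$, so $\ell\le N+T'$. By (3.3), $\ell\le2+(A+1)ET'$. In view of (3.2), $\mu\ge1/(A+1)>0$.

We first prove the theorem with $a(|x-y|)$ in place of $\mu|x-y|$. For $\ell\ge1$ let

$$K_\ell=\rho_\ell^{\,\alpha}+\sup_{x,y\in\mathcal B_\ell}\big|T(x,y)-a(|x-y|)\big|.$$

Rounding the coordinates of $x\in\mathcal B_\ell$ toward zero gives a point $x'\in\mathbb Z^d\cap\mathcal B_\ell$ with $T(x,x')\le(2\rho_\ell+\sqrt d)^\alpha$. Hence

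$$K_\ell\le C_1(1+\rho_\ell^{\,\alpha})+\max_{x,y\in\mathbb Z^d\cap\mathcal B_\ell}|T(x,y)-ET(x,y)|.$$

The maximum has at most $C_1\ell^{2d}$ terms. Bounding its $p$th power by the sum of their $p$th powers, we see from Theorem 2.1 that its $L^p$ norm is at most $C_1\ell^{2d/p}\psi(2\ell,p)$. With Lemma 5.2 this gives

$$\|K_\ell\|_p\le C_1\psi(\ell,p)\qquad\text{for }p\ge2+\log\ell. \tag{4.1}$$

In particular $EK_\ell\le C_1\sqrt\ell\,(2+\log\ell)^\beta$.

Now consider a track from $0$ to $z=2\ell e_1$. Let $y$ be its first point at distance $\ell$ from $0$, and let $y'$ be its last point at distance $\ell$ from $z$. Before reaching $y$ the track is farther than $\ell$ from $z$, so $y'$ does not precede $y$. All four points lie in $\mathcal B_{3\ell}$, and Lemma 5.4 gives

$$2a(\ell)\le T(0,y)+T(y',z)+2K_{3\ell}\le T(0,z)+C_1K_{3\ell}.$$

Taking expectations and dividing by $2\ell$, we obtain

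$$\frac{a(\ell)}{\ell}-\frac{a(2\ell)}{2\ell}\le C_1\frac{(2+\log\ell)^\beta}{\sqrt\ell}.$$

Summing over $\ell,2\ell,4\ell,\dots$ yields

$$0\le a(\ell)-\mu\ell\le C_1\sqrt\ell\,(2+\log\ell)^\beta\qquad\text{for }\ell\ge1.$$

Also $0\le a(s)-\mu s\le C_1$ for $s\le1$. Therefore $H_\ell\le K_\ell+C_1\sqrt\ell\,(2+\log\ell)^\beta$, and the theorem follows from (4.1). ∎

## 5. Technical Lemmas

We use two general facts about Poisson processes on $\mathbb R^d$. For a function $f$ of configurations, write $D_xf(Q)=f(Q\cup\{x\})-f(Q)$.

*The Mecke formula* [LP, Chapter 4]. If $\eta$ is a Poisson process of density $t$ and $h$ is nonnegative or integrable, then

$$E\sum_{q\in\eta}h(q,\eta\setminus\{q\})=t\int Eh(x,\eta)\,dx .$$

By iteration, the expected sum of a function $h(q_1,\dots,q_n)\ge0$ over all $n$-tuples of distinct particles of $Q$ is the Lebesgue integral of $h$.

*The covariance identity* [LP, Theorem 20.2]. For $0<t<1$, let $\eta,\zeta,\zeta'$ be independent Poisson processes of densities $t$, $1-t$ and $1-t$. Put $Q=\eta\cup\zeta$ and $Q'=\eta\cup\zeta'$, and write $E_t$ for the expectation. Suppose $f(Q)$ and $g(Q)$ are square integrable, and that $E\int(D_xf(Q))^2dx$ and $E\int(D_xg(Q))^2dx$ are finite. Then

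$$\operatorname{Cov}(f(Q),g(Q))=\int_0^1E_t\int D_xg(Q)\,D_xf(Q')\,dx\,dt .$$

The *core* of a link $L$ is the open ball of radius $\theta|L|$ about its midpoint.

**Lemma 5.1.** *The cores of the links of a minimizing path contain no particles and are pairwise disjoint.*

*Proof.* A particle in the core of $L$ is at distance less than $(\frac12+\theta)|L|\le2^{-1/\alpha}|L|$ from both ends of $L$. A detour through it would lower the cost.

Next let $L$ precede $L'$, with midpoints $m$ and $m'$, and put $s=(|L|+|L'|)/2$. The start of $L$ is within distance $s+|m-m'|$ of the end of $L'$. Jumping directly between these points cannot lower the cost, so by convexity

$$2s^\alpha\le|L|^\alpha+|L'|^\alpha\le(s+|m-m'|)^\alpha .$$

Thus $|m-m'|\ge(2^{1/\alpha}-1)s\ge\theta|L|+\theta|L'|$. ∎

**Lemma 5.2.** *For $\ell\ge0$ and $p\ge1$, we have $\|\rho_\ell^{\,\alpha}\|_p\le C_1(1+\ell)^{d/p}p^{\alpha/d}$.*

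*Proof.* Suppose $\rho_\ell>t$, where $t$ exceeds a large constant. Then for some integer $k\ge t-1$, there is an empty ball of radius $\theta k/2$ centered at a point of $\mathbb Z^d\cap\mathcal B_{\ell+2k}$. Summing over $k$ and the center gives

$$P[\rho_\ell>t]\le C_1(1+\ell)^d\exp(-C_0t^d).$$

After enlarging $C_1$ this holds for all $t\ge0$. The lemma is now the case $s=\alpha p$ of

$$\int_0^\infty st^{s-1}e^{-C_0t^d}\,dt=C_0^{-s/d}\,\Gamma(1+s/d)\le(C_1s)^{s/d}\qquad(s\ge1). \tag{5.1}$$

∎

**Lemma 5.3.** *There are a constant $A=A(d,\alpha)$ and a random variable $Z$ with $EZ=2$ such that every path $\gamma=(0,q_1,\dots,q_n)$ with $n\ge0$ and $q_j\in Q$ satisfies*

$$n\le A\,T(\gamma)+\log Z.$$

*Moreover, almost surely only finitely many of these paths have cost below any given bound.*

*Proof.* Choose $A$ so that $\int e^{1-A|z|^\alpha}dz=\frac12$. Let $Z$ be the sum of $e^{n-AT(\gamma)}$ over all such paths. The Mecke formula gives $EZ=\sum_{n\ge0}2^{-n}=2$. The first claim holds because no term exceeds $Z$, and the second because $Z<\infty$. ∎

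In particular, minimizing paths exist between any two particles (prefix each competing path by $0$) and between $0$ and $\ell e_1$ (drop the last link). The same is true when $Q$ is replaced by a subset.

**Lemma 5.4.** *If $x,y,y',z\in\mathcal B_\ell$ occur in this order on a track, coincidences being allowed, then*

$$T(x,y)+T(y',z)\le T(x,z)+6(2\rho_\ell)^\alpha .$$

*Proof.* To a point $w$ of the track assign the last particle $w^*$ of the geodesic reached by that time, or the first particle if none has been reached. Then $|w-w^*|\le\rho(w)$ by (2.3). Indeed, either $w$ lies on a link with endpoint $w^*$, or $w$ lies on an added end segment, in which case $w^*$ is a particle nearest to $w$. Hence

$$T(w,w^*)\le|q(w)-w^*|^\alpha\le(2\rho(w))^\alpha .$$

The assignment preserves order along the geodesic, so $T(x^*,y^*)+T(y'^*,z^*)\le T(x^*,z^*)$. Removing the six stars costs at most $(2\rho_\ell)^\alpha$ each. ∎

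**Lemma 5.5.** *For $y,z\in\mathbb R^d$ put $h=|y|+|y-z|-|z|$. Then $\operatorname{dist}(y,\overline{0z})\le3\sqrt{h|y|}$. If $y$ and $z$ are nonzero, their directions $\hat y=y/|y|$ and $\hat z=z/|z|$ satisfy $|\hat y-\hat z|\le\sqrt{2h/|y|}$.*

*Proof.* The cases $y=0$ and $z=0$ are immediate. Otherwise

$$|y||z|\,|\hat y-\hat z|^2=|y-z|^2-(|z|-|y|)^2=h\,\big(|y-z|+|z|-|y|\big)\le2h|z|,$$

which is the second claim. It shows that $y$ is within $\sqrt{2h|y|}$ of the point $|y|\hat z$. That point either lies on $\overline{0z}$ or overshoots $z$ by $|y|-|z|\le h/2$. Finally, $h/2\le\sqrt{h|y|}$ because $h\le2|y|$. ∎

The last lemma bounds both tails of a function of $Q$ using only the effect of deleting particles.

**Lemma 5.6.** *Let $f$ be a bounded measurable function of configurations, and let $F=f(Q)$. For $q\in Q$ put $\nabla_qf(Q)=f(Q\setminus\{q\})-f(Q)$, and define*

$$V=V(Q)=\sum_{q\in Q}\big(\nabla_qf(Q)\big)^2,\qquad M=\sup_{q\in Q}|\nabla_qf(Q)|.$$

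*If $EV<\infty$, then for $p>2$,*

$$\|F-EF\|_p\le p\,\|M\|_p+\sqrt{6p\,\|V\|_{p/2}} .$$

*Proof.* We may assume that $EF=0$. Put $g=|f|^{p-2}f$. By the Mecke formula, $E\int(D_xf(Q))^2dx=EV<\infty$. The same integral is finite for $g$, which is a Lipschitz function of the bounded function $f$. The covariance identity, followed by the Mecke formula for $\eta$, gives

$$E|F|^p=\operatorname{Cov}(f(Q),g(Q))=\int_0^1\frac1t\,E_t\sum_{q\in\eta}\nabla_qg(Q)\,\nabla_qf(Q')\,dt .$$

By the mean value theorem, $|\nabla_qg(Q)|\le pY|\nabla_qf(Q)|$, where $Y=(|F|+M)^{p-2}$ is a function of $Q$. Given $Q$, each particle belongs to $\eta$ with probability $t$. The Cauchy–Schwarz and Hölder inequalities therefore give

$$
\begin{aligned}
E_t\Big[Y\sum_{q\in\eta}|\nabla_qf(Q)|\,|\nabla_qf(Q')|\Big]
&\le\big(t\,E[YV(Q)]\big)^{1/2}\big(E_t[YV(Q')]\big)^{1/2}\\
&\le\sqrt t\;\|Y\|_{p/(p-2)}\,\|V\|_{p/2},
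\end{aligned}
$$

where we used that $Q'$ has the same law as $Q$. Since $\int_0^1t^{-1/2}dt=2$, we arrive at

$$\|F\|_p^p\le2p\,\big(\|F\|_p+\|M\|_p\big)^{p-2}\,\|V\|_{p/2}.$$

If $\|F\|_p\le p\|M\|_p$, we are done. Otherwise $(\|F\|_p+\|M\|_p)^{p-2}\le e\,\|F\|_p^{p-2}$, and so $\|F\|_p^2\le2ep\,\|V\|_{p/2}$. ∎

## References

[APS] Adamczak, R., Polaczyk, B. and Strzelecki, M., *Modified log-Sobolev inequalities, Beckner inequalities and moment estimates*, arXiv:2007.10209.

[Al] Alexander, K.S., *A note on some rates of convergence in first-passage percolation*, Ann. Appl. Probab. **3** (1993), 81–90.

[AB] Armstrong, S. and Bou-Rabee, A., *Fluctuation bounds for rotationally invariant first-passage percolation*, arXiv:2610.42124.

[BSS] Basu, R., Sidoravicius, V. and Sly, A., *Rotationally invariant first passage percolation: concentration and scaling relations*, arXiv:2312.14143.

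[BDG] Bernstein, M., Damron, M. and Greenwood, T., *Sublinear variance in Euclidean first-passage percolation*, arXiv:1901.10325.

[BBLM] Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P., *Moment inequalities for functions of independent random variables*, Ann. Probab. **33** (2005), 514–560.

[Ch] Chatterjee, S., *Stein's method for concentration inequalities*, Probab. Theory Relat. Fields **138** (2007), 305–321.

[DHJLS] Damron, M., Hanson, J., Janjigian, C., Lam, W.-K. and Shen, X., *Estimates for the empirical distribution along a geodesic in first-passage percolation*, arXiv:2010.08072.

[DW] Damron, M. and Wang, X., *Entropy reduction in Euclidean first-passage percolation*, Electron. J. Probab. **21** (2016), no. 65.

[GL] Gieringer, F. and Last, G., *Concentration inequalities for measures of a Boolean model*, arXiv:1703.04971.

[GST] Gusakova, A., Sambale, H. and Thäle, C., *Concentration on Poisson spaces via modified Φ-Sobolev inequalities*, arXiv:2009.00316.

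[HW] Hammersley, J.M. and Welsh, D.J.A., *First-passage percolation, subadditive processes, stochastic networks and generalized renewal theory*, Bernoulli, Bayes, Laplace Anniversary Volume, Springer, 1965, 61–110.

[Ho] Howard, C.D., *Good paths don't double back*, Amer. Math. Monthly **105** (1998), 354–357.

[HN1] Howard, C.D. and Newman, C.M., *Euclidean models of first-passage percolation*, Probab. Theory Relat. Fields **108** (1997), 153–170.

[HN2] Howard, C.D. and Newman, C.M., *Geodesics and spanning trees for Euclidean first-passage percolation*, Ann. Probab. **29** (2001), 577–623.

[Ke1] Kesten, H., *Aspects of first passage percolation*, Lecture Notes in Math. **1180**, Springer, 1986, 125–264.

[Ke2] Kesten, H., *On the speed of convergence in first-passage percolation*, Ann. Appl. Probab. **3** (1993), 296–338.

[LP] Last, G. and Penrose, M., *Lectures on the Poisson Process*, Cambridge Univ. Press, 2017.

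[New] Newman, C.M., *A surface view of first-passage percolation*, Proceedings of the International Congress of Mathematicians, Birkhäuser, 1995, 1017–1023.

[NP] Newman, C.M. and Piza, M.S.T., *Divergence of shape fluctuations in two dimensions*, Ann. Probab. **23** (1995), 977–1005.
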